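# Averaging over the root: a short proof of Yuen's theorem on geometric bijections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuen proved that shifting the cells of the tropical Jacobian of a graph in a generic direction $w$ matches each spanning tree with the break divisor obtained by orienting its fundamental cycles along $w$, and that this rule is a bijection. We give a short proof from the definitions. Orient a tree away from a root, and average over all roots. The preimage of a break divisor then maximizes a linear function of this average over a finite set. The same average shows that each shifted cell contains exactly one break divisor.

## 1. The theorem

Let $G=(V,E)$ be a finite connected graph with $n$ vertices and genus $g=|E|-n+1$. As in [Y], parallel edges are allowed, loops are not, and all edges have length 1. Section 4 treats other lengths.

Fix a reference orientation. An *arc* (directed edge) is then plus or minus a standard basis vector of $\mathbb R^E$. We identify a directed path, a directed cycle or an orientation with the sum of its arcs. Define the linear map $\partial:\mathbb R^E\to\mathbb R^V$ by $\partial a=\operatorname{head}(a)-\operatorname{tail}(a)$. Let $H=\ker\partial$ be the cycle space, let $H_{\mathbb Z}=H\cap\mathbb Z^E$, and let $\pi$ be the orthogonal projection onto $H$.

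**Break divisors.** A *breaking* is a set $A$ of arcs obtained by choosing a spanning tree $T_A$ and directing each of the $g$ edges outside it. Its *break divisor* is
$$D_A=\sum_{a\in A}\operatorname{head}(a)\in\mathbb Z^V .$$
Many breakings can have the same divisor. For $a\in A$, let $C_a$ be the unique cycle in $T_A+a$, directed along $a$.

**The cycle orientation map.** A vector $w$ is *generic* if $\langle w,C\rangle\ne0$ for every directed cycle $C$. For generic $w$, call a breaking $A$ *positive* if $\langle w,C_a\rangle>0$ for all $a\in A$. Every spanning tree $T$ has exactly one positive breaking $A$, and we set
$$\beta_w(T)=D_A .$$

**Cells and shifting.** Regard each edge as a unit segment and fix a base vertex. For points $p_1,\dots,p_g$ of the resulting metric graph, choose paths $\gamma_i$ from the base vertex to $p_i$. Read them as vectors in $\mathbb R^E$, where a fraction $t$ of an arc $a$ counts as $ta$. The Abel–Jacobi map
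$$\Phi(p_1+\dots+p_g)=\pi(\gamma_1+\dots+\gamma_g)\bmod H_{\mathbb Z}$$
takes values in the tropical Jacobian $H/H_{\mathbb Z}$. It does not depend on the paths, since two choices differ by an element of $H_{\mathbb Z}$.

The *cell* $K_T$ is the image under $\Phi$ of all ways to choose one point on each closed edge outside $T$. If $A$ is any breaking of $T$, sliding the points back from the heads of its arcs gives
$$K_T=\Big\{\Phi(D_A)-\pi\Big(\sum_{a\in A}t_a\,a\Big):\ 0\le t_a\le1\Big\}.\tag{1}$$
The *vertices* are the corners of the cells, where every $t_a$ is 0 or 1. They are thus the points $\Phi(D)$ with $D$ a break divisor. The *shifting map* $\Psi_w$ sends $T$ to the break divisor whose vertex lies in $K_T+\varepsilon w$ for small $\varepsilon>0$. We do not assume that this is well defined.

**Theorem (Yuen [Y, §3.1]).** *Let $w\in H$ be generic.*

**(a)** *The map $\beta_w$ is a bijection from the spanning trees of $G$ to the break divisors of $G$.*

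**(b)** *Let $\varepsilon>0$ satisfy $\varepsilon|\langle w,C\rangle|<1$ for all directed cycles $C$. For every spanning tree $T$ and every break divisor $D$,*
$$\Phi(D)\in K_T+\varepsilon w\iff D=\beta_w(T),$$
*and in that case $\Phi(D)$ is interior to the shifted cell.*

*Hence $\Psi_w$ is well defined, equals $\beta_w$, and is a bijection.*

Together, (a) and (b) also show that distinct break divisors give distinct vertices. So $\Psi_w$ is a bijection from cells to vertices.

## 2. Earlier proofs, and what is new

Yuen's proof rests on the theorem of An, Baker, Kuperberg and Shokrieh [ABKS] that the cells form a polyhedral decomposition of the torus. That theorem uses the existence and uniqueness of a break divisor in each degree $g$ class on a metric graph, due to Mikhalkin and Zharkov [MZ] and reproved in [ABKS].

Several other routes to bijectivity are known. Each proves a more general statement, which we do not attempt to reprove.

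- Backman, Baker and Yuen [BBY] treat regular matroids by constructing a zonotopal subdivision.
- Backman, Santos and Yuen [BSY] treat oriented matroids using the main theorem of oriented matroid programming.
- Ding [D1, §2] gives a combinatorial proof of the bijection of [BBY], generalized in [D2]. This is the simplest earlier proof that I know. It uses the three-painting lemma, conformal decompositions, and the fact that each cycle–cocycle reversal class contains a unique compatible orientation. It proves injectivity, and then obtains surjectivity from Gioan's theorem [G] that these classes are as numerous as spanning trees. To reach (a), one also translates from orientations to break divisors through [ABKS, Lemma 3.3].
- Part (a) can also be extracted from Postnikov's theory of triangulations of root polytopes [P]; see [KT, Theorem 3.2] and [D2].

**What is new is the proof.** Injectivity and surjectivity both follow from one identity, (5) below, by looking at the maximum of a function on a finite set. The proof uses no tiling, reversal classes, painting lemma, duality theorem or enumeration. Its only input is that fundamental cycles form a basis of the cycle space, which takes one line to prove. It also establishes the geometric statement (b) without [ABKS] or [MZ].

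The ingredients have precedents. Expanding a difference of flows in fundamental cycles is the optimality test of the network simplex method, and our exchange step is a simplex pivot. Averaging over the root acts as a perturbation that removes degeneracy, as in the transportation polytopes studied by Balinski and Rispoli [BR]. In the language of root polytopes, the averaged orientation encodes the barycentric coordinates of a "marker" point [P, Lemma 14.9], [KT, §3]. No result from these sources is used.

## 3. The proof

Throughout, $C_a$ refers to the breaking named $A$. For $a,b\in A$, the product $\langle C_a,b\rangle$ is 1 if $a=b$ and 0 otherwise. Hence
$$z=\sum_{a\in A}\langle z,a\rangle\,C_a\qquad\text{for all }z\in H,\tag{2}$$
because the difference of the two sides lies in $H$ and is supported on a tree, so it is zero.

### The averaged orientation

For a breaking $A$ and a vertex $q$, let $O_{A,q}$ be the orientation of $G$ consisting of $A$ and the edges of $T_A$ directed away from $q$. Put
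$$x_A=\frac1{2n}\sum_{q\in V}O_{A,q}\in\mathbb R^E .$$
For all breakings $A,B$ and all arcs $a$,
$$\partial(x_A-x_B)=D_A-D_B,\tag{3}$$
$$\langle x_A,a\rangle\le\tfrac12,\quad\text{with equality if and only if }a\in A.\tag{4}$$

For (3), a vertex $v$ has indegree $D_A(v)+1$ in $O_{A,q}$ if $v\neq q$, and indegree $D_A(v)$ if $v=q$. Therefore $(\partial x_A)(v)=D_A(v)+1-\frac1n-\frac12\deg v$.

For (4), the bound is clear, and equality means that $a$ belongs to $O_{A,q}$ for every $q$. An arc on a tree edge fails this when $q$ is its head.

### Proof of (a)

Fix a break divisor $D$. We must show that exactly one breaking with divisor $D$ is positive. Put $h(A)=\langle w,x_A\rangle$.

If $D_A=D_B=D$, then $x_A-x_B\in H$ by (3). Expand this vector by (2). By (4), the coefficient $\lambda_a=\frac12-\langle x_B,a\rangle$ of $C_a$ is zero if $a\in B$ and positive otherwise. Thus
$$h(A)-h(B)=\sum_{a\in A\setminus B}\lambda_a\,\langle w,C_a\rangle,\qquad\text{with every }\lambda_a>0.\tag{5}$$

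*Uniqueness.* If $A$ is positive and $B\ne A$, then $A\setminus B$ is nonempty, so (5) gives $h(A)>h(B)$. If $B$ were also positive, the reverse inequality would hold too.

*Existence.* Choose $A$ maximizing $h$ among the breakings with divisor $D$. Suppose that $\langle w,C_a\rangle<0$ for some $a\in A$. Let $v$ be the head of $a$, and let $b$ be the other edge of $C_a$ at $v$, directed towards $v$. Then $B=(A\setminus\{a\})\cup\{b\}$ is a breaking of the tree $T_A+a-b$, and its divisor is still $D$. The sum in (5) has a single term, which is negative. So $h(B)>h(A)$, a contradiction. Since $w$ is generic, $A$ is positive. ∎

### Proof of (b)

**Lemma.** *Let $A,B$ be breakings. If $c\in\mathbb Z^E$ is orthogonal to $H$ and $\partial c=D_A-D_B$, then $c=0$.*

*Proof.* Put $u=x_A-x_B$. By (3), $c-u\in H$, so
$$\sum_{e\in E}c_e(c_e-u_e)=0 .$$
By (4), $|u_e|\le1$ for every edge $e$, and $|u_e|<1$ for $e\in T_A$. As $c_e$ is an integer, every term is nonnegative, and a term with $e\in T_A$ is positive unless $c_e=0$. So $c$ vanishes on $T_A$. For $a\in A$ we then have $\langle c,a\rangle=\langle c,C_a\rangle=0$. ∎

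Let $A$ be the positive breaking of $T$, and put $\alpha_a=\varepsilon\langle w,C_a\rangle\in(0,1)$. The vectors $\pi(a)$, $a\in A$, form the basis of $H$ dual to the $C_a$, so $\varepsilon w=\sum_a\alpha_a\pi(a)$. By (1),
$$K_T+\varepsilon w=\Big\{\Phi(D_A)-\pi(s):\ s=\sum_{a\in A}s_a\,a,\quad-\alpha_a\le s_a\le1-\alpha_a\Big\}.\tag{6}$$
Taking $s=0$ shows that $\Phi(D_A)$ is an interior point.

Conversely, suppose that $\Phi(D_B)=\Phi(D_A)-\pi(s)$ for a breaking $B$, with $s$ as in (6). Subtract the paths defining $\Phi(D_B)$ from those defining $\Phi(D_A)$, and add a suitable element of $H_{\mathbb Z}$. This gives $c\in\mathbb Z^E$ with
$$\partial c=D_A-D_B,\qquad\pi(c)=\pi(s).\tag{7}$$
For each $a\in A$, the integer $\langle c,C_a\rangle=\langle s,C_a\rangle=s_a$ lies in $(-1,1)$, so it is zero. Hence $c$ is orthogonal to $H$, and the Lemma gives $D_B=D_A=\beta_w(T)$. ∎

The theorem is proved.

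## 4. Complements

Nothing in this section is needed for the theorem.

**Why average?** Take three parallel edges $e_1,e_2,e_3$ directed from $p$ to $q$, with $w_1<w_2<w_3$. The divisor $p+q$ has the six breakings $\{e_i,-e_j\}$, $i\ne j$, on which $h=(w_i-w_j)/2$. The unique maximizer is $\{e_3,-e_1\}$, the positive breaking of the tree $\{e_2\}$. With the single root $p$, the breakings $\{e_3,-e_1\}$ and $\{e_2,-e_1\}$ would give the same orientation and would tie. Averaging is what makes every coefficient in (5) strictly positive.

**The inverse map.** The proof of (a) shows that $\beta_w^{-1}(D)$ is the tree of the unique breaking of $D$ that maximizes $h$. To find it, start from any breaking of $D$ and exchange $a$ for $b$ as above whenever $\langle w,C_a\rangle<0$. Each step increases $h$, so any order of exchanges ends at the positive breaking. We make no claim about the number of steps.

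**The vertices are all of $\operatorname{Pic}^g(G)$.** This is [ABKS, Theorem 1.3], and it follows quickly. Write $D\sim D'$ if $D-D'=\partial\partial^{\mathsf T}f$ for some $f\in\mathbb Z^V$. The Lemma with $c=\partial^{\mathsf T}f$ shows that equivalent break divisors are equal.

For existence we use the standard cut reversal argument (compare [G], [ABKS]). Given $A$ and vertices $p,q$, start with $O_{A,p}$. Its divisor $\sum_v(\operatorname{indeg}v-1)v$ is $D_A-p$. While the set $R$ of vertices reachable from $q$ is not $V$, all edges between $R$ and its complement point into $R$. Reversing them enlarges $R$ and preserves the class of the divisor. The final orientation contains a spanning tree directed away from $q$, so it is some $O_{B,q}$.

Thus $D_A+q-p\sim D_B$. Every divisor of degree 0 is a sum of differences $q-p$, so every class of degree $g$ contains a break divisor.

**Arbitrary edge lengths.** Give each edge a length $\ell_e>0$, and use $\langle y,z\rangle_\ell=\sum_e\ell_ey_ez_e$ to define $\pi$, genericity and positivity. The proof of (a) never used $w\in H$, so it applies to the vector $(\ell_ew_e)_e$.

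Part (b) holds for all small $\varepsilon$. Let $A$ be the positive breaking of $T$, and take a reference orientation containing $A$. Put $\alpha_a=\varepsilon\langle w,C_a\rangle_\ell/\ell_a$, and assume that
$$\sum_{a\in A}\ell_a\alpha_a<\frac1n\min_e\ell_e .$$
Then $0<\alpha_a<1$, and (6) and (7) follow as before. With $u=x_A-x_B$, the vector $c-u$ lies in $H$ and $c-s$ is orthogonal to $H$, so
$$\sum_e\ell_e(c_e-s_e)(c_e-u_e)=0 .$$

For $a\in A$ we have $0\le u_a\le1$. The term of $a$ is therefore nonnegative if $c_a\ne0$, and at least $-\ell_a\alpha_a$ if $c_a=0$. For $e\in T$ we have $s_e=0$. Also $|u_e|\le1-\frac1n$, since each direction of $e$ occurs in some $O_{A,q}$. The term of $e$ is therefore zero if $c_e=0$, and at least $\ell_e/n$ otherwise.

The assumption now forces $c=0$ on $T$. So $c-s$ vanishes on $T$ and is orthogonal to every $C_a$, which gives $c=s$. Since $c$ is integral and $|s_a|<1$, we get $c=0$ and $D_B=D_A$.
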